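\documentclass{amsart}

\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm, stmaryrd, hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title[A Short Proof of the Toda Scattering Relation]{A Short Proof of the Asymptotic Scattering Relation for the Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal showed that the quasiparticles of the Toda lattice on $N$ sites, at thermal equilibrium, obey an asymptotic scattering relation with error $(\log N)^{15}$. We give a short, self-contained proof of this theorem, which also lowers the error to $\mathcal{O}((\log N)^4)$. The relation is read off from a ratio of two minors of the matrix of Lax eigenvectors. These minors are Vandermonde determinants, and we estimate them by the Cauchy--Binet formula and the pigeonhole principle. The localization and eigenvalue spacing bounds that we need are proved along the way.
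\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{Introduction}

The \emph{Toda lattice} \cite{Toda} describes a chain of particles whose positions $(q_i)$ and momenta $(p_i)$ evolve by
\begin{equation}
\label{toda}
\partial_t q_i = p_i, \qquad \partial_t p_i = e^{q_{i-1} - q_i} - e^{q_i - q_{i+1}}.
\end{equation}
Flaschka \cite{Fla} and Manakov \cite{Man} found that this flow conserves the eigenvalues $(\lambda_j)$ of a tridiagonal \emph{Lax matrix} $\bm{L}(t)$. Moser \cite{Mos} showed that finitely many particles eventually fly apart with velocities $(\lambda_j)$, each pair contributing a shift $2 \log |\lambda_j - \lambda_k|$ to their trajectories.

Physicists expect the same shifts to govern a gas that stays dense. This idea goes back to Zakharov's kinetic theory of solitons \cite{Zak}, and it underlies generalized hydrodynamics; see Doyon--Yoshimura--Caux \cite{DYC} and, for the Toda lattice, Doyon \cite{Doy19} and Spohn \cite{Spo}. It attaches to each eigenvalue $\lambda_k$ a ``quasiparticle,'' whose location $Q_k(t)$ should obey the \emph{asymptotic scattering relation}
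\begin{equation}
\label{informal}
Q_k(t) + 2 \sum_{j : Q_j(t) < Q_k(t)} \log |\lambda_k - \lambda_j| \approx \lambda_k t + Q_k(0) + 2 \sum_{j : Q_j(0) < Q_k(0)} \log |\lambda_k - \lambda_j|.
\end{equation}

Aggarwal \cite{Agg} turned \eqref{informal} into a theorem at thermal equilibrium. There the unit eigenvector $\bm{u}_k(t)$ of $\bm{L}(t)$ is concentrated near some site $\varphi_t(k)$, and he set $Q_k(t) = q_{\varphi_t(k)}(t)$; a related proposal had been made by Bulchandani--Cao--Moore \cite{BCM}. His theorem is the starting point for later results on the velocities \cite{AggV} and fluctuations \cite{ANF} of quasiparticles. Aggarwal--Nicoletti \cite{ANH} have since proved a version of \eqref{informal} for nonstationary initial data of small density, and Doyon \cite{Doy26} has obtained an analog for multi-soliton solutions of the KdV equation.

The proofs in \cite{Agg,ANH} have a common core. A transfer matrix identity expresses the first entry of $\bm{u}_k(t)$ through the eigenvalues of the matrix $\bm{L}(t)$ truncated at $\varphi_t(k)$. Nearly all of these must then be matched, one by one, with eigenvalues of $\bm{L}(t)$ itself. In \cite{Agg} the matching rests on a perturbation theory for eigenvalues and their localization centers, which takes up most of Sections 5 and 6 there. It needs a separate argument near the ends of the chain, where the system leaves equilibrium.

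In this paper we prove Aggarwal's theorem without comparing the spectra of any two Lax matrices; see Theorem \ref{main}. The argument has three parts.

1. \emph{An exact identity}: Label the sites by $1, \ldots, N$. By Moser's work, $\chi_k = q_1 - 2 \log |u_k(1)|$ grows linearly in time, with slope $\lambda_k$. We take this normalization from \cite{ANH}; it makes the averaging argument and the enlarged lattice of \cite[Section 8]{Agg} unnecessary. It thus suffices to show that the left side of \eqref{informal} approximates $\chi_k(t)$. For a set $S$ of eigenvalue labels, let $w(S)$ be the square of the minor $\det [u_j(i)]_{i \le |S|, j \in S}$. The Vandermonde formula gives, for $k \notin S$,
\begin{equation}
\label{ratio0}
\log \frac{w(S \cup \{k\})}{w(S)} = q_{|S|+1} + 2 \sum_{j \in S} \log |\lambda_k - \lambda_j| - \chi_k.
\end{equation}
When $S$ is the set $S_0$ of quasiparticles with centers to the left of $\varphi_t(k)$, the right side is essentially the error that we wish to bound.

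2. \emph{Pigeonhole}: The weights $w(S)$ of the sets of any given size $m$ sum to one. If eigenvectors are localized on scale $\ell$, then most of this weight sits on fewer than $4^{\ell}$ sets, so one of them has weight at least $4^{-\ell}$. For $m$ slightly below $\varphi_t(k)$, we put this set in the denominator of \eqref{ratio0} and get an upper bound. For $m$ slightly above $\varphi_t(k)$, we put it in the numerator and get a lower bound. Both sets differ from $S_0$ in $\mathcal{O}(\ell)$ elements, so both bounds pass to $S_0$.

3. \emph{Localization}: The second step only requires that eigenvectors leak little mass across two cuts near $\varphi_t(k)$. It does not matter how they behave within the boundary layers. This weak form of localization follows from the smallness of a corner entry of the resolvent of a short block of $\bm{L}(t)$. Such an entry is a Lipschitz function of the block, so the bound transfers at once from the stationary periodic lattice, and from a mesh of times to all times. At a fixed time it has a quick proof, since a positive fraction of the off-diagonal entries of the Lax matrix are small.

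Several of these ingredients are classical. That the weights sum to one is the Hankel determinant, or tau function, formula for the solution of the open Toda lattice. Keeping the dominant term of that formula is a familiar route to Moser's shifts as $t \rightarrow \pm \infty$, and expansions of tau functions also underlie \cite{Doy26}. The weights form a determinantal probability measure in the sense of Lyons \cite{Lyo}. The use of localization, the comparison with the periodic lattice, and the bounds on particle spacings and on the speed of centers all follow the plan of \cite{Agg}. Our contribution is the second step, together with the economies it allows in the third. No result of \cite{Agg,ANH}, and no theorem on random operators, is assumed.

The first two steps are deterministic and apply to any initial data. The third uses stationarity, so it does not recover the results of \cite{ANH}. We also do not revisit the results of \cite{Agg} on local charges or on the infinite lattice.

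\section{Results}
\label{Results}

We recall the setting of \cite{Agg} in Sections \ref{Lattice} and \ref{Equilibrium}, and we state the theorem in Section \ref{Relation}. We write $\llbracket a, b \rrbracket = [a,b] \cap \mathbb{Z}$.

\subsection{Toda Lattice}
\label{Lattice}

The \emph{open Toda lattice} is the system \eqref{toda} for $i \in \llbracket 1, N \rrbracket$, with $q_0 = -\infty$ and $q_{N+1} = \infty$. Its \emph{Flaschka variables} are $a_i = e^{(q_i - q_{i+1})/2}$ and $b_i = p_i$. They satisfy $a_0 = a_N = 0$ and
\begin{equation}
\label{flaschka}
\partial_t a_i = \frac{a_i}{2} (b_i - b_{i+1}), \qquad \partial_t b_i = a_{i-1}^2 - a_i^2.
\end{equation}

\begin{definition}[Lax matrix]
The \emph{Lax matrix} $\bm{L}(t)$ is the symmetric tridiagonal $N \times N$ matrix with diagonal entries $b_1(t), \ldots, b_N(t)$ and off-diagonal entries $a_1(t), \ldots, a_{N-1}(t)$.
\end{definition}

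As we recall in Section \ref{Preliminaries}, its eigenvalues $\lambda_1 > \cdots > \lambda_N$ are simple and constant in time, and its eigenvectors have nonzero first entries. Let $\bm{u}_j(t) = (u_j(i;t))_{1 \le i \le N}$ be the unit eigenvector for $\lambda_j$ with $u_j(1;t) > 0$.

\subsection{Thermal Equilibrium and Localization Centers}
\label{Equilibrium}

\begin{definition}[Thermal equilibrium]
Let $\beta, \theta > 0$. The lattice starts from \emph{thermal equilibrium} if $a_1(0), \ldots, a_{N-1}(0), b_1(0), \ldots, b_N(0)$ are independent, each $a_i(0)$ has density proportional to $a^{2\theta - 1} e^{-\beta a^2}$ on $(0,\infty)$, and each $b_i(0)$ has density proportional to $e^{-\beta b^2/2}$ on $\mathbb{R}$.
\end{definition}

This determines the $q_i(0)$ up to a common shift, which will play no role. The spacing $\mathfrak{r} = q_{i+1}(0) - q_i(0) = -2 \log a_i(0)$ satisfies $\mathbb{E}[e^{\sigma \mathfrak{r}}] = \beta^{\sigma} \Gamma(\theta - \sigma) / \Gamma(\theta)$ for $\sigma < \theta$. Its mean is therefore
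\begin{equation*}
\alpha = \log \beta - \frac{\Gamma'(\theta)}{\Gamma(\theta)}.
\end{equation*}

\begin{definition}[Localization centers]
A site $\varphi$ is a \emph{$\zeta$-localization center} for $\bm{u}_j(t)$ if $|u_j(\varphi;t)| \ge \zeta$. A permutation $\varphi_t$ of $\llbracket 1, N \rrbracket$ is a \emph{$\zeta$-localization center bijection} for $\bm{L}(t)$ if $|u_j(\varphi_t(j);t)| \ge \zeta$ for every $j$.
\end{definition}

\begin{assumption}
\label{setup}
Fix $\beta, \theta > 0$ with $\alpha \ne 0$, and start the open Toda lattice from thermal equilibrium. Let $1 \le T \le N$ and $\zeta \ge e^{-(\log N)^2}$. For each $t \in [0,T]$, let $\varphi_t$ be any $\zeta$-localization center bijection for $\bm{L}(t)$, and set $Q_j(t) = q_{\varphi_t(j)}(t)$.
\end{assumption}

\subsection{Asymptotic Scattering Relation}
\label{Relation}

\begin{thm}[Asymptotic scattering relation]
\label{main}
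Under Assumption \ref{setup}, there are constants $c, C > 0$, depending only on $(\beta, \theta)$, and an event of probability at least $1 - c^{-1} e^{-c (\log N)^2}$, on which the following is true for every choice of the bijections $(\varphi_t)$. For all $t \in [0,T]$ and all $k$ with
\begin{equation}
\label{kbulk}
1 + T (\log N)^3 \le \varphi_0(k) \le N - T (\log N)^3,
\end{equation}
we have
\begin{equation}
\label{relation}
\begin{aligned}
\Bigg| \lambda_k t - Q_k(t) + Q_k(0) & - 2 \sgn(\alpha) \sum_{j : Q_j(t) < Q_k(t)} \log |\lambda_k - \lambda_j| \\
& + 2 \sgn(\alpha) \sum_{j : Q_j(0) < Q_k(0)} \log |\lambda_k - \lambda_j| \Bigg| \le C (\log N)^4.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 2.11]{Agg}. That result labels the sites by an interval $\llbracket N_1, N_2 \rrbracket$ of size $N$ and fixes the common shift of the positions; neither convention affects \eqref{relation}. It assumes $T \le N (\log N)^{-7}$ and $\zeta \ge e^{-100 (\log N)^{3/2}}$, has the margin $T (\log N)^6$ in \eqref{kbulk}, and has the error $(\log N)^{15}$ in \eqref{relation}. So, for large $N$, its hypotheses imply ours and our conclusion implies its conclusion. For bounded $N$, both statements become vacuous on decreasing $c$.
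\end{rem}

\subsection{Notation}
\label{Notation}

Assumption \ref{setup} is in force from now on, except in Section \ref{Minors}. Constants, including those implicit in $\mathcal{O}(\cdot)$, depend only on $(\beta,\theta)$. An event has \emph{overwhelming probability} if its complement has probability at most $c^{-1} e^{-c (\log N)^2}$ for a constant $c > 0$. We write $\| \cdot \|$ for the operator norm, and set
\begin{equation}
\label{parameters}
A = \log N, \qquad \delta = e^{-A^2}, \qquad \varepsilon = \delta^{12}, \qquad \ell = \lceil K A^2 \rceil, \qquad \mathcal{T} = \varepsilon \mathbb{Z} \cap [0,T].
\end{equation}
Here $K \ge 12$ is a constant, chosen large enough for the union bounds in Propositions \ref{spacing} and \ref{localization}. Once $K$ is fixed, we may and do assume that $N$ is large. The \emph{depth} of a site $i$ is $d(i) = \min \{ i-1, N-i \}$, and the \emph{bulk} is
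\begin{equation*}
\mathcal{B} = \{ i \in \llbracket 1, N \rrbracket : d(i) \ge 2 T \ell \}.
\end{equation*}

\subsection{Outline}

Section \ref{Preliminaries} collects standard facts, two of which are proved in Appendix \ref{Proofs}. Section \ref{Comparison} compares the open lattice with the periodic one and deduces that the particles are nearly ordered. Section \ref{Centers} proves localization. Section \ref{Minors}, which is deterministic and can be read right after Section \ref{Evolution}, contains the argument with minors. Section \ref{Conclusion} assembles the proof of Theorem \ref{main}.

\section{Preliminaries}
\label{Preliminaries}

\subsection{Periodic Toda Lattice}
\label{Periodic}

Read the indices in \eqref{flaschka} modulo $N$, so that the open lattice is a solution with $a_N = 0$. With $(\bm{e}_i)$ the standard basis of $\mathbb{R}^N$, set
\begin{equation*}
\bm{L} = \sum_{i=1}^N \big( b_i \bm{e}_i \bm{e}_i^{\mathsf{T}} + a_i (\bm{e}_{i+1} \bm{e}_i^{\mathsf{T}} + \bm{e}_i \bm{e}_{i+1}^{\mathsf{T}}) \big), \qquad \bm{P} = \frac{1}{2} \sum_{i=1}^N a_i (\bm{e}_{i+1} \bm{e}_i^{\mathsf{T}} - \bm{e}_i \bm{e}_{i+1}^{\mathsf{T}}).
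\end{equation*}
Then \eqref{flaschka} is the Lax equation $\partial_t \bm{L} = \bm{P} \bm{L} - \bm{L} \bm{P}$ of \cite{Fla,Man}. Since $\bm{P}$ is skew-symmetric, the solution of $\partial_t \bm{O} = \bm{P} \bm{O}$ with $\bm{O}(0) = \Id$ is orthogonal, and
\begin{equation}
\label{lax}
\bm{L}(t) = \bm{O}(t) \bm{L}(0) \bm{O}(t)^{\mathsf{T}}.
\end{equation}
In particular, the eigenvalues and the norm of $\bm{L}(t)$ are conserved, and solutions exist for all time.

We use a second solution $(\tilde{a}_i(t), \tilde{b}_i(t))$ of these equations, the \emph{periodic lattice}, with Lax matrix $\tilde{\bm{L}}(t)$. It has the same initial data as the open lattice, except that $\tilde{a}_N(0)$ is an independent copy of $a_1(0)$. For $i \in \llbracket 1, N \rrbracket$, set $\tilde{q}_i(t) = q_i(0) + \int_0^t \tilde{b}_i(s) ds$. By \eqref{flaschka}, we have $\tilde{a}_i = e^{(\tilde{q}_i - \tilde{q}_{i+1})/2}$ at all times, for $i \in \llbracket 1, N-1 \rrbracket$.

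\begin{lem}
\label{invariance}
The law of $(\tilde{a}_i(t), \tilde{b}_i(t))_{1 \le i \le N}$ does not depend on $t$.
\end{lem}

\begin{proof}
In the coordinates $(\log \tilde{a}_i, \tilde{b}_i)$, the vector field \eqref{flaschka} is divergence free, so the flow preserves Lebesgue measure. The initial density in these coordinates is proportional to $\exp \big( 2 \theta \sum_i \log \tilde{a}_i - \beta \sum_i (\tilde{a}_i^2 + \tilde{b}_i^2/2) \big)$, and both sums are conserved by \eqref{flaschka}.
\end{proof}

\subsection{Eigenvectors and Their Evolution}
\label{Evolution}

We return to the open lattice. Define monic polynomials $\pi_i$ of degree $i$ by $\pi_{-1} = 0$, $\pi_0 = 1$, and $\pi_i(x) = (x - b_i) \pi_{i-1}(x) - a_{i-1}^2 \pi_{i-2}(x)$. Solving $\bm{L} \bm{u} = \lambda \bm{u}$ row by row gives $u(i) = u(1) \pi_{i-1}(\lambda) / (a_1 \cdots a_{i-1})$. Hence the eigenvalues are simple and eigenvectors have nonzero first entries. As $a_1 \cdots a_{i-1} = e^{(q_1 - q_i)/2}$, we may write
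\begin{equation}
\label{polynomial}
u_j(i) = e^{(q_i - \chi_j)/2} \pi_{i-1}(\lambda_j), \qquad \text{where} \qquad \chi_j = q_1 - 2 \log u_j(1).
\end{equation}

\begin{lem}[\cite{Mos}]
\label{moser}
We have $\chi_j(t) = \chi_j(0) + \lambda_j t$. Moreover, with $u_j(0) = u_j(N+1) = 0$,
\begin{equation}
\label{eigenflow}
2 \partial_t u_j(i) = a_{i-1} u_j(i-1) - a_i u_j(i+1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lax}, $\bm{O}(t) \bm{u}_j(0)$ is a unit eigenvector of $\bm{L}(t)$ for $\lambda_j$. Its first entry never vanishes, and so stays positive. Thus it equals $\bm{u}_j(t)$, which gives \eqref{eigenflow}. At $i = 1$, the right side of \eqref{eigenflow} is $-a_1 u_j(2) = (b_1 - \lambda_j) u_j(1)$. Hence $\partial_t \chi_j = b_1 - (b_1 - \lambda_j) = \lambda_j$.
\end{proof}

\subsection{Resolvents}
\label{Resolvents}

For an interval $J = \llbracket m, n \rrbracket$, let $\bm{L}^J$ be the block of $\bm{L}$ with rows and columns in $J$. Denote its resolvent by $\bm{G}^J(z) = (\bm{L}^J - z)^{-1}$, and the corner entry of the resolvent by $g^J(z; \bm{L}) = G^J_{mn}(z)$. We omit $J$ when $J = \llbracket 1, N \rrbracket$. Recall that $\| \bm{G}^J(z) \| \le |\Imaginary z|^{-1}$. Cramer's rule gives $|g^J(z;\bm{L})| = a_m \cdots a_{n-1} |\det (\bm{L}^J - z)|^{-1}$. Since $\bm{L}^J$ has real eigenvalues, it follows that
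\begin{equation}
\label{monotone}
|g^J(E + \mathrm{i} \eta; \bm{L})| \le |g^J(E; \bm{L})|, \qquad \text{for } E, \eta \in \mathbb{R}.
\end{equation}
The same holds for $\tilde{\bm{L}}$ if $J \ne \llbracket 1, N \rrbracket$, as $\tilde{\bm{L}}^J$ is then tridiagonal. Next, setting $a_h$ to zero splits $\bm{L}^J$ into two blocks. For $m \le x \le h < y \le n$, the resolvent identity therefore gives
\begin{equation}
\label{cut}
G^J_{xy} = - G^{\llbracket m, h \rrbracket}_{xh} \, a_h \, G^J_{h+1,y} = - G^J_{xh} \, a_h \, G^{\llbracket h+1, n \rrbracket}_{h+1,y}.
\end{equation}

\subsection{Estimates for Random Lax Matrices}
\label{Random}

The next two lemmas are of a well-known type. The first is a fractional moment bound, as in Schenker \cite{Sch}, and the second rests on an estimate of Minami \cite{Min}. Both have short proofs in our setting, which we give in Appendix \ref{Proofs}.

\begin{lem}
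\label{fractional}
There are constants $c, C > 0$ such that $\mathbb{E} \big[ |g^J(E; \bm{L}(0))|^{1/2} \big] \le C e^{-c |J|}$ for every $E \in \mathbb{R}$ and every interval $J \subseteq \llbracket 1, N \rrbracket$.
\end{lem}

\begin{lem}
\label{separation}
Let $\mathsf{E}$ be the event that $\| \bm{L}(t) \| \le A$ and $\| \tilde{\bm{L}}(t) \| \le A$ for all $t \ge 0$, and that $|\lambda_j - \lambda_k| \ge \delta$ for all $j \ne k$. Then $\mathsf{E}$ has overwhelming probability.
\end{lem}

On $\mathsf{E}$, all Flaschka variables of both lattices are at most $A$ in absolute value, and
\begin{equation}
\label{logbound}
\big| \log |\lambda_k - \lambda_j| \big| \le A^2, \qquad \text{for all } j \ne k.
\end{equation}

\section{Comparison Estimates}
\label{Comparison}

\subsection{The Open and Periodic Lattices}

In this section we show that the two lattices nearly agree away from the boundary. This is a bound of Lieb--Robinson type \cite{LR}; compare \cite[Section 4]{Agg}.

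\begin{lem}
\label{compare}
On $\mathsf{E}$, the following hold for all $s, t \in [0,T]$ with $|s-t| \le \varepsilon$.
\begin{enumerate}
\item We have $|q_i(t) - \tilde{q}_i(s)| \le 2AT$ for every $i$, and $|q_i(t) - \tilde{q}_i(s)| \le 1$ if $d(i) \ge T \ell$.
\item If all sites of an interval $J$ have depth at least $T \ell$, then $\| \bm{L}^J(t) - \tilde{\bm{L}}^J(s) \| \le 6 A^3 \varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound holds because $q_i$ and $\tilde{q}_i$ start together and have speed at most $A$. For the others, we claim that for all integers $r \ge 0$, all $i$ with $d(i) \ge r$, and all $t \ge 0$,
\begin{equation}
\label{induction}
|b_i(t) - \tilde{b}_i(t)| \le 2A \frac{(2At)^{2r}}{(2r)!}, \qquad |q_i(t) - \tilde{q}_i(t)| \le \frac{(2At)^{2r+1}}{(2r+1)!}.
\end{equation}
The second inequality follows from the first by integration, and the first is clear for $r = 0$. Let $d(i) \ge r \ge 1$. By \eqref{flaschka}, the inequality $|e^x - e^y| \le \max \{ e^x, e^y \} |x-y|$, and \eqref{induction} for $r-1$,
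\begin{equation*}
|\partial_t (b_i - \tilde{b}_i)| \le |a_{i-1}^2 - \tilde{a}_{i-1}^2| + |a_i^2 - \tilde{a}_i^2| \le 4A^2 \max_{|h-i| \le 1} |q_h - \tilde{q}_h| \le 4A^2 \frac{(2At)^{2r-1}}{(2r-1)!}.
\end{equation*}
Integrating proves \eqref{induction} for $r$, and so the claim holds by induction.

Now take $r = \lceil T \ell \rceil$ and $t \le T$. For $n \ge 2r$ we have $(2At)^n / n! \le (2eAT/n)^n \le e^{-n} \le \varepsilon^2$, so both bounds in \eqref{induction} are at most $\varepsilon$. Since $|\partial_t \tilde{q}_i|$ and $|\partial_t \tilde{b}_i|$ are at most $A^2$, both $|q_i(t) - \tilde{q}_i(s)|$ and $|b_i(t) - \tilde{b}_i(s)|$ are at most $2 A^2 \varepsilon$ when $d(i) \ge T \ell$. If also $d(i+1) \ge T\ell$, this gives $|a_i(t) - \tilde{a}_i(s)| \le 2A^3 \varepsilon$. The lemma follows, as the norm of a tridiagonal matrix is at most three times its largest entry in absolute value.
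\end{proof}

\subsection{Spacing Bounds}

We deduce that the particles are nearly ordered, as in \cite[Lemma 7.2]{Agg}.

\begin{prop}
\label{spacing}
With overwhelming probability, for all $t \in [0,T]$, $n \in \mathcal{B}$, and $i \in \llbracket 1, N \rrbracket$,
\begin{equation}
\label{spacingbound}
|q_i(t) - q_n(t) - \alpha (i-n)| < \frac{|\alpha|}{2} \big( |i-n| + \ell \big).
\end{equation}
In particular, $|q_i(t) - q_n(t)| \le 2 |\alpha| \ell$ if $|i-n| \le \ell$, while $q_i(t) - q_n(t)$ has the sign of $\alpha (i-n)$ if $|i-n| \ge \ell$.
\end{prop}

\begin{proof}
By Lemma \ref{invariance}, the increments $\tilde{q}_{i+1}(s) - \tilde{q}_i(s)$ at a fixed time $s$ are independent copies of $\mathfrak{r}$. Since $\mathfrak{r} - \alpha$ is centered and has an exponential moment, there is a constant $\sigma > 0$ with $\mathbb{E}[e^{\pm \sigma (\mathfrak{r} - \alpha)}] \le e^{\sigma |\alpha|/4}$. By the exponential Markov inequality, the bound
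\begin{equation}
\label{chernoff}
|\tilde{q}_i(s) - \tilde{q}_n(s) - \alpha(i-n)| < \frac{|\alpha|}{4} \big( |i-n| + \ell \big)
\end{equation}
fails with probability at most $2 e^{-\sigma |\alpha| \ell/4}$. There are at most $2N^3 \varepsilon^{-1}$ triples $(i,n,s)$ with $s \in \mathcal{T}$. So, if $K$ is large, \eqref{chernoff} holds for all of them with overwhelming probability. Assume that this event and $\mathsf{E}$ occur.

Given $t$, choose $s \in \mathcal{T}$ with $|s-t| \le \varepsilon$, and use Lemma \ref{compare} to replace $\tilde{q}(s)$ by $q(t)$ in \eqref{chernoff}. If $d(i) \ge T \ell$, the cost is at most $2$. Otherwise $|i-n| \ge T \ell$, as $n \in \mathcal{B}$, and the cost is at most $1 + 2AT \le 1 + |i-n|/A$. In both cases it is below $|\alpha| (|i-n| + \ell)/4$ for large $N$.
\end{proof}

\section{Localization Centers}
\label{Centers}

\subsection{Localization at All Times}

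In this section we show that no eigenvector can be large at two distant sites, unless both lie in the same boundary layer.

\begin{prop}
\label{localization}
With overwhelming probability, the following holds for all $t \in [0,T]$ and $i, j \in \llbracket 1, N \rrbracket$, and every $\zeta$-localization center $\varphi$ for $\bm{u}_j(t)$. If $|i - \varphi| \ge \ell$, and the closed interval with endpoints $i$ and $\varphi$ meets $\mathcal{B}$, then $|u_j(i;t)| \le (2N)^{-1}$.
\end{prop}

\begin{proof}
Consider the triples $(s,E,J)$, where $s \in \mathcal{T}$, $E \in \varepsilon \mathbb{Z} \cap [-A,A]$, and $J \subset \llbracket 1, N \rrbracket$ is an interval of $\ell - 1$ sites. There are at most $N^3 \varepsilon^{-2}$ of them. By Lemma \ref{invariance}, $\tilde{\bm{L}}^J(s)$ has the law of $\bm{L}^J(0)$. By Lemma \ref{fractional} and Markov's inequality, the bound
\begin{equation}
\label{corner}
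|g^J(E; \tilde{\bm{L}}(s))| \le \varepsilon
\end{equation}
thus fails with probability at most $C \varepsilon^{-1/2} e^{-c(\ell-1)}$. So, if $K$ is large, \eqref{corner} holds for all triples with overwhelming probability. Assume that this event and $\mathsf{E}$ occur.

Write $\{ i, \varphi \} = \{ x, y \}$ with $x < y$. Choose an interval $\llbracket m, n \rrbracket \subseteq \llbracket x, y \rrbracket$ that meets $\mathcal{B}$ and has $n - m = \ell$, and let $J = \llbracket m+1, n-1 \rrbracket$. All sites of $J$ have depth at least $T \ell$. Choose $s$ and $E$ as above with $|s-t| \le \varepsilon$ and $|E - \lambda_j| \le \varepsilon$, and set $\eta = \delta^3$ and $z = \lambda_j + \mathrm{i} \eta$. The resolvent identity and Lemma \ref{compare}, followed by \eqref{monotone} and \eqref{corner}, give
\begin{equation*}
|g^J(z; \bm{L}(t))| \le |g^J(E + \mathrm{i} \eta; \tilde{\bm{L}}(s))| + \eta^{-2} (6A^3 \varepsilon + \varepsilon) \le 8 A^3 \varepsilon \eta^{-2}.
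\end{equation*}
Now apply \eqref{cut} to $\bm{L}(t)$, first with $h = n-1$ and then with $h = m$. This yields
\begin{equation*}
|G_{xy}(z)| = \big| G^{\llbracket 1, n-1 \rrbracket}_{xm}(z) \, a_m \, g^J(z; \bm{L}(t)) \, a_{n-1} \, G_{ny}(z) \big| \le 8 A^5 \varepsilon \eta^{-4} = 8A^5.
\end{equation*}
On the other hand, $G_{xy}(z) = \sum_k u_k(x;t) u_k(y;t) (\lambda_k - z)^{-1}$. The terms with $k \ne j$ total at most $\delta^{-1}$ in absolute value, by the separation of the eigenvalues and the Cauchy--Schwarz inequality. Hence
\begin{equation*}
|u_j(x;t) u_j(y;t)| \le \eta (8A^5 + \delta^{-1}) \le 2 \delta^2.
\end{equation*}
Since $|u_j(\varphi;t)| \ge \zeta \ge \delta$, we conclude that $|u_j(i;t)| \le 2 \delta \le (2N)^{-1}$.
\end{proof}

\subsection{A Speed Bound}

The hypothesis \eqref{kbulk} concerns only time zero. The next lemma, which plays the role of \cite[Lemma 5.2]{Agg}, keeps the center away from the boundary at later times.

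\begin{lem}
\label{speed}
Assume that $\mathsf{E}$ and the event of Proposition \ref{localization} occur. If $k$ satisfies \eqref{kbulk}, then $d(\varphi_t(k)) \ge 3 T \ell$ for all $t \in [0,T]$.
\end{lem}

\begin{proof}
Let $n = \varphi_0(k)$, so that $d(n) \ge TA^3 \ge 8 T \ell$, and set $D(t) = \sum_i |i-n| \, u_k(i;t)^2$. Proposition \ref{localization} gives $D(0) \le \ell - 1 + N^2 (2N)^{-2} \le \ell$. By \eqref{eigenflow} and summation by parts,
\begin{equation*}
|D'(t)| \le \sum_{i=1}^{N-1} a_i(t) |u_k(i;t) u_k(i+1;t)| \le A.
\end{equation*}
Thus $D(t) \le 2T\ell$, and the sites within $4T\ell$ of $n$ carry at least half of $\sum_i u_k(i;t)^2 = 1$. One of them, say $x$, therefore has $|u_k(x;t)| \ge (2N)^{-1/2} > (2N)^{-1}$. Since $d(x) \ge 4T\ell$, we have $x \in \mathcal{B}$, so Proposition \ref{localization} forces $|x - \varphi_t(k)| < \ell$. Hence $d(\varphi_t(k)) \ge 3T\ell$.
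\end{proof}

\section{Eigenvector Minors}
\label{Minors}

In this section we approximate $\chi_k$ in terms of the localization centers. The result is a discrete form of the Thouless formula \cite{Tho}, and it takes the place of \cite[Proposition 6.1]{Agg}. Nothing here is random. We fix any state of the open lattice, any permutation $\varphi$ of $\llbracket 1, N \rrbracket$, and any integer $\ell \ge 1$. Call $m \in \llbracket 1, N \rrbracket$ a \emph{good cut} if
\begin{equation}
\label{goodcut}
|u_j(i)| \le (2N)^{-1} \qquad \text{whenever} \quad i \le m \le \varphi(j) - \ell \quad \text{or} \quad \varphi(j) + \ell \le m < i.
\end{equation}

\begin{prop}
\label{thouless}
Let $k \in \llbracket 1, N \rrbracket$ and $n = \varphi(k)$. Suppose that $n - \ell$ and $n + \ell$ are good cuts, and that $\big| \log |\lambda_k - \lambda_j| \big| \le H$ for all $j \ne k$. Then
\begin{equation*}
\Bigg| q_n + 2 \sum_{j : \varphi(j) < n} \log |\lambda_k - \lambda_j| - \chi_k \Bigg| \le 2 \ell (H+1) + \max_{|i-n| \le \ell} |q_i - q_n|.
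\end{equation*}
\end{prop}

For the proof, give each nonempty set $S \subseteq \llbracket 1, N \rrbracket$ the weight
\begin{equation*}
w(S) = \big( \det [u_j(i)]_{1 \le i \le |S|, \, j \in S} \big)^2.
\end{equation*}
As the square of a minor of an orthogonal matrix, $w(S)$ is at most $1$. Since $\pi_{i-1}$ is monic of degree $i-1$, \eqref{polynomial} and the Vandermonde formula give
\begin{equation}
\label{vandermonde}
w(S) = \exp \Bigg( \sum_{i=1}^{|S|} q_i - \sum_{j \in S} \chi_j \Bigg) \prod_{\substack{j, j' \in S \\ j < j'}} (\lambda_j - \lambda_{j'})^2 > 0.
\end{equation}

\begin{lem}
\label{heavy}
If $m$ is a good cut, then there is a set $S$ with $|S| = m$ and $w(S) \ge 4^{-\ell}$ such that
\begin{equation}
\label{sandwich}
\{ j : \varphi(j) \le m - \ell \} \subseteq S \subseteq \{ j : \varphi(j) < m + \ell \}.
\end{equation}
\end{lem}

\begin{proof}
Let $\bm{V}$ be the $m \times N$ matrix with columns $\bm{v}_j = (u_j(1), \ldots, u_j(m))^{\mathsf{T}}$. Its rows are orthonormal, so $\bm{V} \bm{V}^{\mathsf{T}} = \Id$. Apply the Cauchy--Binet formula to $\bm{V}$, and to $\bm{V}$ with its $j$-th column deleted. This gives
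\begin{equation*}
\sum_{|S| = m} w(S) = 1, \qquad \sum_{|S| = m, \, j \notin S} w(S) = \det (\Id - \bm{v}_j \bm{v}_j^{\mathsf{T}}) = 1 - \sum_{i \le m} u_j(i)^2.
\end{equation*}
So, among sets of size $m$, those containing $j$ have total weight $\sum_{i \le m} u_j(i)^2$, and those omitting $j$ have total weight $\sum_{i > m} u_j(i)^2$. By \eqref{goodcut}, the former is at most $(4N)^{-1}$ if $\varphi(j) \ge m + \ell$, and the latter is at most $(4N)^{-1}$ if $\varphi(j) \le m - \ell$. Summing over $j$, the sets of size $m$ that satisfy \eqref{sandwich} have total weight at least $3/4$. There are at most $2^{2\ell - 1}$ such sets, since $\varphi$ is a bijection. One of them thus has weight at least $4^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thouless}]
For nonempty $S$ with $k \notin S$, \eqref{vandermonde} gives
\begin{equation}
\label{ratio}
F(S) := \log \frac{w(S \cup \{k\})}{w(S)} = q_{|S|+1} + 2 \sum_{j \in S} \log |\lambda_k - \lambda_j| - \chi_k.
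\end{equation}
The set $S_0 = \{ j : \varphi(j) < n \}$ has $n-1$ elements, so our task is to bound $|F(S_0)|$.

At $m = n - \ell$, Lemma \ref{heavy} provides a set $S_- \subseteq S_0$ of size $n - \ell$ with $w(S_-) \ge 4^{-\ell}$. At $m = n + \ell$, it provides a set containing $S_0 \cup \{k\}$. Removing $k$ from it leaves a set $S_+ \supseteq S_0$ of size $n + \ell - 1$ with $w(S_+ \cup \{k\}) \ge 4^{-\ell}$. All weights are at most $1$ and $\log 4 \le 2$, so
\begin{equation*}
F(S_-) \le 2 \ell, \qquad F(S_+) \ge -2\ell.
\end{equation*}
Each of $S_-$ and $S_+$ differs from $S_0$ in at most $\ell$ elements. The right side of \eqref{ratio} therefore shows that
\begin{equation*}
|F(S_{\pm}) - F(S_0)| \le 2 \ell H + \max_{|i-n| \le \ell} |q_i - q_n|.
\end{equation*}
Comparing with $S_-$ bounds $F(S_0)$ from above, and comparing with $S_+$ bounds it from below.
\end{proof}

\section{Proof of the Asymptotic Scattering Relation}
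\label{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell$ again be as in \eqref{parameters}. We work on the intersection of $\mathsf{E}$ with the events of Propositions \ref{spacing} and \ref{localization}. It has overwhelming probability and does not depend on the bijections $(\varphi_t)$. Fix $k$ satisfying \eqref{kbulk} and $s \in [0,T]$, and set $n = \varphi_s(k)$.

By Lemma \ref{speed}, the sites $n - \ell$, $n$, and $n + \ell$ lie in $\mathcal{B}$. By Proposition \ref{localization}, every $m \in \mathcal{B}$ is a good cut for the state at time $s$ and the permutation $\varphi_s$. Indeed, in both cases of \eqref{goodcut}, the sites $i$ and $\varphi_s(j)$ are at least $\ell$ apart and $m$ lies between them. So Proposition \ref{thouless} applies, with $H = A^2$ by \eqref{logbound}. Bounding the maximum there by Proposition \ref{spacing}, we obtain
\begin{equation}
\label{chiindex}
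\chi_k(s) = Q_k(s) + 2 \sum_{j : \varphi_s(j) < n} \log |\lambda_k - \lambda_j| + \mathcal{O}(\ell A^2).
\end{equation}

Proposition \ref{spacing} also shows that $Q_j(s) - Q_k(s)$ has the sign of $\alpha (\varphi_s(j) - n)$ whenever $|\varphi_s(j) - n| \ge \ell$. So, up to fewer than $2\ell$ elements, the set $\{ j : Q_j(s) < Q_k(s) \}$ equals $\{ j : \varphi_s(j) < n \}$ if $\alpha > 0$, and equals $\{ j : \varphi_s(j) > n \}$ if $\alpha < 0$. Let $\Lambda_k = 0$ in the first case and $\Lambda_k = 2 \sum_{j \ne k} \log |\lambda_k - \lambda_j|$ in the second. By \eqref{logbound}, the estimate \eqref{chiindex} becomes
\begin{equation*}
\chi_k(s) = \Lambda_k + Q_k(s) + 2 \sgn(\alpha) \sum_{j : Q_j(s) < Q_k(s)} \log |\lambda_k - \lambda_j| + \mathcal{O}(\ell A^2).
\end{equation*}
Take the difference between the cases $s = t$ and $s = 0$. The term $\Lambda_k$ cancels, and $\chi_k(t) - \chi_k(0) = \lambda_k t$ by Lemma \ref{moser}. Since $\ell A^2 = \mathcal{O}((\log N)^4)$, this proves \eqref{relation}.
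\end{proof}

\appendix

\section{Proofs of Results From Section \ref{Random}}
\label{Proofs}

In this appendix all matrices and Flaschka variables are taken at time zero.

\subsection{Proof of Lemma \ref{fractional}}

We start from the a priori bound of the Aizenman--Molchanov method \cite{AM}, obtained by the usual passage to the sum and difference of two diagonal entries (see \cite[Section 4]{HSS}). We then iterate \eqref{cut}, in the spirit of the finite-volume criteria of \cite{ASFH}, but cutting only where $a_h$ is small.

\begin{proof}[Proof of Lemma \ref{fractional}]
Almost surely, $E$ is not an eigenvalue of any principal submatrix of $\bm{L}$. We claim that, with $C_0 = 2 + 8 \beta^{1/2}$, for every interval $I$ and all $x, y \in I$,
\begin{equation}
\label{apriori}
\mathbb{E} \big[ |G^I_{xy}(E)|^{1/2} \, \big| \, \text{all entries except $b_x$ and $b_y$} \big] \le C_0.
\end{equation}
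We use that $\mathbb{E}[|X - \omega|^{-1/2}] \le 1 + 4\beta^{1/2} = C_0/2$ for any $\omega \in \mathbb{R}$, if $X$ has density at most $\beta^{1/2}$. If $x = y$, the Schur complement formula gives $G^I_{xx} = (b_x - \omega)^{-1}$ with $\omega$ not depending on $b_x$, and \eqref{apriori} follows. If $x \ne y$, it shows that the submatrix of $\bm{G}^I$ indexed by $\{x,y\}$ is the inverse of
\begin{equation*}
\begin{bmatrix} b_x - \omega & \kappa \\ \kappa & b_y - \omega' \end{bmatrix} =: \begin{bmatrix} X + Y & \kappa \\ \kappa & X - Y \end{bmatrix},
\end{equation*}
where $\omega, \omega', \kappa \in \mathbb{R}$ do not depend on $(b_x, b_y)$. Given the other entries, $X$ and $Y$ are independent Gaussians of variance $(2\beta)^{-1}$. With $R = (Y^2 + \kappa^2)^{1/2} \ge |\kappa|$, we have
\begin{equation*}
|G^I_{xy}|^{1/2} = \bigg| \frac{\kappa}{X^2 - R^2} \bigg|^{1/2} \le \big| |X| - R \big|^{-1/2} \le |X - R|^{-1/2} + |X + R|^{-1/2}.
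\end{equation*}
Averaging over $X$ proves \eqref{apriori}.

By translation we may take $J = \llbracket 1, n \rrbracket$. Let $f_m$ be the conditional expectation of $|g^{\llbracket 1, m \rrbracket}(E; \bm{L})|^{1/2}$ given all the $a_i$, so $f_m \le C_0$ by \eqref{apriori}. For $h < m$, \eqref{cut} gives $g^{\llbracket 1, m \rrbracket} = - g^{\llbracket 1, h \rrbracket} a_h G^{\llbracket 1, m \rrbracket}_{h+1,m}$. Only the last factor involves $b_{h+1}$ or $b_m$, so \eqref{apriori} yields
\begin{equation*}
f_m \le C_0 a_h^{1/2} f_h.
\end{equation*}
Starting from $m = n$, apply this successively, in decreasing order, at those $h < n$ for which $C_0 a_h^{1/2} < 1$. We obtain
\begin{equation*}
f_n \le C_0 \prod_{h=1}^{n-1} \min \{ 1, C_0 a_h^{1/2} \}.
\end{equation*}
The factors are independent and identically distributed. Their mean $\gamma$ is less than $1$, since $a_h < C_0^{-2}$ with positive probability. Hence $\mathbb{E}[f_n] \le C_0 \gamma^{n-1}$.
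\end{proof}

\subsection{Proof of Lemma \ref{separation}}

For the separation of eigenvalues we follow the proof of Minami's estimate by Combes--Germinet--Klein \cite{CGK}.

\begin{proof}[Proof of Lemma \ref{separation}]
The initial Flaschka variables of both lattices have Gaussian tails. So, with overwhelming probability, all are at most $A/3$ in absolute value. Both Lax matrices then have norm at most $A$ at time zero, and thus at all times by \eqref{lax}.

Fix $E \in \mathbb{R}$, and let $\nu$ be the number of eigenvalues of $\bm{L}$ in $I = [E - \delta, E + \delta]$. Set $Z_x = 2 \delta \Imaginary G_{xx}(E + \mathrm{i} \delta) \ge 0$. Since $2 \delta \Imaginary (\lambda - E - \mathrm{i} \delta)^{-1} \ge 1$ for $\lambda \in I$, we have $\nu \le \sum_x Z_x$. The Schur complement formula gives $G_{xx}(E + \mathrm{i}\delta) = (b_x - \omega)^{-1}$, where $\Imaginary \omega > 0$ and $\omega$ does not depend on $b_x$. As $\int_{\mathbb{R}} \Imaginary (b - \omega)^{-1} db = \pi$, the average of $Z_x$ over $b_x$ alone is at most $C_1 \delta$, where $C_1 = 2 \pi \beta^{1/2}$. In particular, $\mathbb{E}[\nu] \le C_1 N \delta$.

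Let $\nu_x$ count the eigenvalues in $I$ of $\bm{L}$ with its $x$-th row and column deleted. It does not depend on $b_x$, and the same argument gives $\mathbb{E}[\nu_x] \le C_1 N \delta$. If $\nu \ge 2$, then $\nu_x \ge 1$ for every $x$ by Cauchy interlacing, so $\sum_x Z_x \nu_x \ge 1$. Therefore
\begin{equation*}
\mathbb{P}[\nu \ge 2] \le \sum_{x=1}^N \mathbb{E}[Z_x \nu_x] \le C_1 \delta \sum_{x=1}^N \mathbb{E}[\nu_x] \le (C_1 N \delta)^2.
\end{equation*}
Two points of $[-A,A]$ at distance less than $\delta$ lie in a common interval $I$ with $E \in \delta \mathbb{Z}$ and $|E| \le A+1$. There are $\mathcal{O}(A/\delta)$ such intervals. So the probability that $\bm{L}$ has two eigenvalues in $[-A,A]$ at distance less than $\delta$ is $\mathcal{O}(A N^2 \delta)$, which proves the lemma.
\end{proof}

\end{document}
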